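# Cyclic $6j$-Symbols and the Teichmüller TQFT

Claude

*Autonomous unpublished manuscript*

**Résumé.** Pour $b^2=M/N$ rationnel, on évalue l'intégrale d'états d'Andersen–Kashaev de toute triangulation idéale branchée. Pour des angles génériques, c'est une somme finie de produits de deux sommes d'états cycliques, d'ordres $N$ et $M$. Si la triangulation est géométrique, ces sommes déterminent le volume hyperbolique.

**Abstract.** For rational $b^2=M/N$ we evaluate the Andersen–Kashaev state integral of an arbitrary branched ideal triangulation. For generic angles it is a finite sum, over solutions of gluing equations, of products of two cyclic state sums, of orders $N$ and $M$. The other angles are reached by continuity. The proof rests on a residue formula for Gaussian integrals of Faddeev's dilogarithm in any number of variables. For a geometric triangulation, the resulting weighted sums of quantum hyperbolic state sums decay exponentially, at a rate given by the hyperbolic volume.

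## 1. Introduction

Two families of invariants of $3$-manifolds are built from quantum dilogarithms. The quantum hyperbolic invariants (QHI) of Kashaev and Baseilhac–Benedetti [K, BB1, BB2] are finite state sums. They depend on a root of unity and on a flat connection, and their building blocks are the cyclic $6j$-symbols computed in [B]. The Teichmüller TQFT of Andersen–Kashaev [AK] is given by integrals of Faddeev's dilogarithm. It depends on a number $b>0$ and on dihedral angles, but on no connection. When $b^2$ is rational, the second theory is expected to be the sum of the first over flat connections.

We prove a precise form of this statement for every branched ideal triangulation $X$ (Theorem 4.4). Let $b^2=M/N$ in lowest terms. If $M$ and $N$ are odd and prime to an integer $\Delta$ attached to $X$, then for generic positive angles
$$
Z_b(X)=\frac{i^{\,5n-r}}{(MN)^{(n+r)/2}}\ \sum_z\ \frac{F(t)}{\det H(z)}\ \mathcal H_{\omega}(t)\,\mathcal H_{\tilde\omega}(t).\tag{1}
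$$
Here $n$ is the number of tetrahedra, and $r$ is the number of zero modes of the integral. The point $z$ runs over the finite solution set of a system which implies Thurston's gluing equations, with edge holonomies prescribed by the angles, and $t$ is a suitably scaled logarithm of $z$. The factors $\mathcal H_\omega$ and $\mathcal H_{\tilde\omega}$ are the total contractions of the cyclic $6j$-symbols at $\omega=e^{-2\pi iM/N}$ and $\tilde\omega=e^{-2\pi iN/M}$. Finally, $F$ is the integrand of $Z_b$ and $H$ is the logarithmic Jacobian of the system. A formula of the same shape holds for all coprime $M,N$.

Formula (1) has two consequences. Each of its terms can be recovered from the analytic continuation of the state integral (Corollary 3.6). Moreover, for every geometric branched triangulation, the case $M=1$, $N\to\infty$ expresses the hyperbolic volume through cyclic $6j$-symbols (Corollary 5.2).

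The closest earlier work is by Garoufalidis and Kashaev [GK]. They evaluated *one-dimensional* state integrals at rational $b^2$ by translating the contour, and we use their idea. In higher dimension, Closset, Kim and Willett [CKW] obtained formulas of this type by physical arguments. Related expectations appear in [DG, GZ]. McPhail-Snyder [MS] writes cyclic state sums of knots as sums of contour integrals, and Garoufalidis and Yu [GY] compare the QHI with another finite-dimensional theory.

The argument of [GK] cannot simply be iterated, because the translated integrals and the partial residues diverge in general. We add dilogarithms far from the origin, which makes all of them converge. We then show that the solutions created in this way contribute nothing in the limit.

The result has two limitations. At non-generic angles (1) holds only as a limit, to which solutions escaping to infinity may contribute. We do not claim that balanced angles are generic. Also, we do not prove the volume conjecture for an individual QHI; see [BA] for the figure-eight knot. Corollary 5.2 concerns the weighted sum.

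Section 2 collects the properties of Faddeev's function that we need. In §3 we prove the residue formula (Theorem 3.3), which involves no topology. In §4 we apply it to triangulations and identify the gluing equations and the $6j$-symbols (Propositions 4.2 and 4.3). The volume is treated in §5.

## 2. Faddeev's dilogarithm at a rational level

Let $M,N\ge1$ be coprime, and put
$$b=\sqrt{M/N},\qquad s=\sqrt{MN}=Nb=M/b,\qquad Q=b+b^{-1}.$$
For $|\operatorname{Im}x|<Q/2$, Faddeev's dilogarithm is
$$\Phi(x)=\exp\Big(\frac14\int_{\mathbb R+i0}\frac{e^{-2ixv}}{\sinh(bv)\sinh(v/b)}\,\frac{dv}{v}\Big).$$
We use the following standard facts [F], [AK]. The function $\Phi$ is unchanged by $b\mapsto b^{-1}$ and extends meromorphically to $\mathbb C$. Its poles are the points $i(Q/2+jb+k/b)$ with integers $j,k\ge0$, and its zeros are the opposite points. It satisfies
$$\Phi(x-\tfrac{ib}2)=(1+e^{2\pi bx})\,\Phi(x+\tfrac{ib}2),\qquad \Phi(x)\Phi(-x)=\Phi(0)^2e^{\pi ix^2},\qquad \overline{\Phi(\bar x)}=\Phi(x)^{-1}.\tag{2}$$

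**Lemma 2.1.**

*i) We have $\Phi(x+is)=\Phi(x)\big/\big(1-(-1)^{M+N}e^{2\pi sx}\big)$. The denominator vanishes at every zero and every pole of $\Phi$.*

*ii) There are bounded sequences $(a_k)$, $(a_k')$ such that, for $\operatorname{Re}x<0$,*
$$\Phi(x)=\exp\sum_{k\ge1}(a_k+a'_kx)\,e^{2\pi kx/s}.$$

*iii) We have $\Phi(x)=e^{O(1+|\operatorname{Im}x|)}$ for $\operatorname{Re}x\le-1$, and $\Phi(x)=e^{\pi ix^2+O(1+|\operatorname{Im}x|)}$ for $\operatorname{Re}x\ge1$.*

*Proof.* For i), iterate the first relation of (2) $N$ times, using that $e^{2\pi ib^2}$ is a primitive $N$-th root of unity. The second assertion follows from $sQ=M+N$.

For ii), take $x$ real and negative and push the contour to $+i\infty$. The poles that are met have order at most two and lie among the points $v=\pi ik/s$, $k\ge 1$. Since $\sinh(bv)\sinh(v/b)$ has period $2\pi is$, the residues have the stated form with bounded coefficients. The identity extends to $\operatorname{Re}x<0$ by analyticity.

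Part iii) follows from ii) and the second relation of (2). $\square$

## 3. A residue formula for state integrals

### 3.1. State integrals and their equations

**Definition 3.1.** Let $A$ be a symmetric integer matrix of size $m$, and let $n\le m$. For $j\le n$ let
$$f_j(x)=e^{\kappa_jx}\,\Phi(x-i\theta_j)^{-\epsilon_j},\qquad \kappa_j\in\mathbb R,\quad \theta_j\in(-Q/2,Q/2),\quad\epsilon_j=\pm1,$$
and for $j>n$ let $f_j=1$. We assume:

* (a) $f_1,\dots,f_n$ are Schwartz functions on $\mathbb R$;
* (b) the last $m-n$ rows of $A$ are linearly independent.

For $w\in\mathbb R^m$, the *state integral* of these data is
$$I(w)=\int_{\mathbb R^m}F(t)\,dt,\qquad F(t)=e^{\pi i\,t\cdot At+2\pi i\,w\cdot t}\prod_{j=1}^m f_j(t_j).$$

The integral is oscillatory when $n<m$. It has the following meaning.

**Lemma 3.2.** *Let $\chi$ run through a family of Schwartz functions which tends to $1$ locally uniformly, and whose derivatives of each order are uniformly bounded. Then $\int\chi F$ converges. The limit $I(w)$ does not depend on the family, and it is continuous in $w$ and in the Schwartz functions $f_j$.*

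*Proof.* Put $\varphi=\frac12t\cdot At+w\cdot t$. The operator $(1+|\nabla\varphi|^2)^{-1}(1+\frac1{2\pi i}\nabla\varphi\cdot\nabla)$ fixes $e^{2\pi i\varphi}$. After $m+1$ integrations by parts, the integrand is bounded uniformly in $\chi$ by
$$C\,(1+|At+w|)^{-m-1}(1+|t_1|+\dots+|t_n|)^{-m-1}.$$
By (b) we have $|t|\le C(|At|+|t_1|+\dots+|t_n|)$, so this bound is integrable. Dominated convergence gives all the claims. $\square$

Put $z_j=e^{2\pi st_j}$ and $u_j=e^{2\pi sw_j}$. By Lemma 2.1 i), $f_j(t_j+is)=r_j(z_j)f_j(t_j)$ for a rational function $r_j$. Hence
$$F(t+is\,e_j)=\frac{G_j(z)}{u_j}\,F(t),\qquad G_j(z)=(-1)^{MNA_{jj}}\,r_j(z_j)\prod_kz_k^{-A_{jk}}.\tag{3}$$
We regard $G=(G_j)$ as a map to $(\mathbb C^*)^m$, defined on the part of $(\mathbb C^*)^m$ where no $r_j(z_j)$ is zero or infinite. Let $H(z)$ be the matrix
$$H_{jk}=-\frac{\partial\log G_j}{\partial\log z_k}.$$

A value $u$ is *regular* if $G$ is a finite unramified covering over a neighbourhood of $u$. Since $G$ is a morphism between varieties of the same dimension, the regular values contain a non-empty Zariski open set.

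Suppose that $G(z)=u$. The points $t$ with $e^{2\pi st}=z$ form $(MN)^m$ classes modulo $is\mathbb Z^m$. By Lemma 2.1 i), $F$ is finite and non-zero at these points, and by (3) it is constant on each class. Let $\Sigma(z)$ be the sum of its values over the classes. For regular $u$, put
$$S(w)=\Big(\frac is\Big)^m\sum_{G(z)=u}\frac{\Sigma(z)}{\det H(z)}.$$
This function is holomorphic near every $w\in\mathbb C^m$ for which $u$ is regular.

**Theorem 3.3.** *If $w\in\mathbb R^m$ and $u$ is regular, then $I(w)=S(w)$. Moreover, for any $t$ over a solution $z$,*
$$\Sigma(z)=F(t)\,K_b(t)\,K_{1/b}(t),$$
*where*
$$K_b(t)=\sum_{k\in(\mathbb Z/N)^m}\frac{F(t+ibk)}{F(t)},\qquad K_{1/b}(t)=\sum_{k\in(\mathbb Z/M)^m}\frac{F(t+ik/b)}{F(t)}.$$

The factorization is immediate. By the Chinese remainder theorem, the classes over $z$ are represented by the points $t+ibk+ik'/b$, with $k\in(\mathbb Z/N)^m$ and $k'\in(\mathbb Z/M)^m$. By (2), $F(t+ibk)/F(t)$ is a rational function of the $e^{2\pi bt_j}$, so it is unchanged by $t\mapsto t+ik'/b$. The equality $I=S$ is proved in §3.2 and §3.3.

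### 3.2. The regularized integral

Fix an integer $k\ge\|A\|+2$. For $L>1$ put $\Lambda=e^{-2\pi sL}$ and
$$\varrho_L(x)=\Phi\big(x-L+\tfrac{iQ}4\big)^k\,\Phi\big(-x-L+\tfrac{iQ}4\big)^k,\qquad F_L(t)=F(t)\prod_{j=1}^m\varrho_L(t_j).$$
By Lemma 2.1, $\Phi$ is bounded on a strip around $\mathbb R+iQ/4$. It tends to $1$ at the left end of this strip and decays exponentially at the right end. So Lemma 3.2 applies, and
$$I_L(w):=\int_{\mathbb R^m}F_L(t)\,dt\ \longrightarrow\ I(w)\qquad(L\to\infty).\tag{4}$$
The function $F_L$ satisfies (3) with $r_j$ replaced by
$$r_j^\Lambda(z_j)=r_j(z_j)\Big(\frac{1-\varsigma\Lambda z_j^{-1}}{1-\varsigma\Lambda z_j}\Big)^k,\qquad \varsigma=(-1)^{M+N}e^{\pi isQ/2}.$$
Define $G^\Lambda$, $H^\Lambda$, $\Sigma_L$ and $S_L$ accordingly. We need one algebraic identity.

**Lemma 3.4.** *Let $C$ be a square matrix over a commutative ring, with row sums $P_j$. If $P_iC_{ji}=0$ for all $i,j$, then $\det C=\prod_jP_j$.*

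*Proof.* We argue by induction on the size. The rows of $C-\operatorname{diag}(P_j)$ have sum zero, so
$$0=\det\big(C-\operatorname{diag}(P_j)\big)=\sum_J(-1)^{|J|}P_J\det C_{J^c}.$$
Here $P_J=\prod_{j\in J}P_j$, and $C_{J^c}$ is the principal submatrix on the complement of $J$.

Let $J\neq\emptyset$. Modulo the annihilator of $P_J$, the columns of $C$ indexed by $J$ vanish, so $C_{J^c}$ has row sums $P_j$. By induction, $P_J\det C_{J^c}=\prod_jP_j$. Since $\sum_{J\ne\emptyset}(-1)^{|J|}=-1$, the lemma follows. $\square$

**Proposition 3.5.** *If $w\in\mathbb R^m$ and $u$ is a regular value of $G^\Lambda$, then $I_L(w)=S_L(w)$.*

*Proof.* **The contour.** Let $h$ be a piecewise linear function that differs from $\operatorname{sgn}(x)\max(|x|-L-1,0)$ by a small function with compact support. We choose it so that the graph $\Gamma^0=\{x+ih(x)\}$ avoids every point lying over a zero or a pole of some $r_j^\Lambda$, or over a coordinate of a solution of $G^\Lambda=u$. This is possible because these points form a discrete subset of finitely many vertical lines.

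For $x\in\mathbb R^m$ write $\mathbf h=(h(x_j))_j$. Then $|x|\le|\mathbf h|+C$, where constants may depend on $L$. By Lemma 2.1 iii), for $0\le\sigma\le1$,
$$\log|F_L(x+i\sigma\mathbf h)|\le-2\pi\sigma\,(k-1-\|A\|)\,|\mathbf h|^2+C(1+\sigma|\mathbf h|)-c|x|,\qquad c>0.$$
The poles of $f_j\varrho_L$ are non-real and have real part $0$ or $\pm L$, where $h$ is small. So we may deform $\mathbb R^m$ into $(\Gamma^0)^m$. At bounded distance from this contour, and away from the poles, $F_L$ has Gaussian decay. All the integrals below therefore converge absolutely, and Cauchy's theorem applies in each variable.

Let $\Gamma_j$ be the sum of $\Gamma^0$ and of small positively oriented circles around the following finitely many points: the points $p-is$ lying below $\Gamma^0$, where $p$ is a pole of $f_j\varrho_L$ lying above $\Gamma^0$.

On each of the three vertical lines $\operatorname{Re}x=0,\pm L$, all the poles of $f_j\varrho_L$ lie on the same side of $\Gamma^0$. So the circled points are not poles, and $I_L=\int_\Gamma F_L$ with $\Gamma=\prod_j\Gamma_j$. By construction, the cycle
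$$\Gamma_j-(\Gamma_j+is)$$
has winding number zero around every pole of $f_j\varrho_L$.

**The relations.** Write $r_j^\Lambda=n_j/d_j$ with coprime polynomials, and put
$$D=\prod_jd_j(z_j),\qquad P_j=d_j(z_j)\Big(1-\frac{G_j^\Lambda(z)}{u_j}\Big),\qquad \mathcal L(p)=\int_\Gamma\frac{p(z)}{D(z)}\,F_L(t)\,dt.$$
The $P_j$ are Laurent polynomials. Their common zeros in $(\mathbb C^*)^m$ are exactly the solutions of $G^\Lambda=u$, and these are simple. Also $I_L=\mathcal L(D)$.

Fix a solution $c$. By (3), multiplying an integrand by $1-G^\Lambda_j/u_j$ amounts to replacing $\Gamma_j$ by $\Gamma_j-(\Gamma_j+is)$. Cauchy's theorem in $t_j$ gives, for every Laurent polynomial $p$,
$$\mathcal L\Big(\frac{P_j\,p}{\prod_{i\ne j}(z_i-c_i)}\Big)=0.\tag{5}$$
In particular $\mathcal L$ vanishes on the ideal $(P_1,\dots,P_m)$.

The region between $\Gamma^0$ and $\Gamma^0+is$ contains one point of each class over $c_j$. At such a point, the residue of $dt_j/(z_j-c_j)$ is $1/(2\pi sc_j)$. Applying Cauchy's theorem in all the variables, we get
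$$\mathcal L\Big(\prod_j\frac{P_j}{z_j-c_j}\Big)=\Big(\frac is\Big)^m\frac{\Sigma_L(c)}{c_1\cdots c_m}.\tag{6}$$

**The Bezoutian.** Following a classical construction (see [SS]), write
$$P_j=\sum_iB_{ji}(z)\,(z_i-c_i)$$
with Laurent polynomials $B_{ji}$, and put $\beta_c=\det B$. Apply Lemma 3.4 to the matrix $C_{ji}=B_{ji}(z_i-c_i)$, modulo the ideal generated by the products $P_i(z_i-c_i)$. It shows that $\prod_jP_j-\beta_c\prod_j(z_j-c_j)$ belongs to this ideal. Dividing by $\prod_j(z_j-c_j)$ and using (5), we find that $\mathcal L(\beta_c)$ equals (6).

At any other solution $c'$ we have $B(c')(c'-c)=0$, so $\beta_c(c')=0$. At $c$, the matrix $B$ is the Jacobian matrix of $P$, so
$$\beta_c(c)=\frac{D(c)\det H^\Lambda(c)}{c_1\cdots c_m}.$$
The ideal $(P_1,\dots,P_m)$ is radical, because its zeros are simple. Hence
$$D\equiv\sum_c\frac{c_1\cdots c_m}{\det H^\Lambda(c)}\ \beta_c\pmod{P_1,\dots,P_m}.$$
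Applying $\mathcal L$ gives the proposition. $\square$

### 3.3. Removing the regularization

*Proof of Theorem 3.3.* Both $I$ and $S$ are continuous at regular points. It is therefore enough to prove $I=S$ on a dense subset of $\mathbb R^m$.

**The branches.** The map $(z,\Lambda)\mapsto(G^\Lambda(z),\Lambda)$ is a finite unramified covering outside an algebraic hypersurface of $(\mathbb C^*)^m\times\mathbb C$. Choose $w_0\in\mathbb R^m$ such that $u_0=e^{2\pi sw_0}$ is regular for $G$, and such that no component of the hypersurface other than $\{\Lambda=0\}$ passes through $(u_0,0)$. Such points $w_0$ are dense. Let $U$ be a small complex ball around $w_0$.

Put $\Lambda=\nu^d$ with $d$ sufficiently divisible. For $w\in U$ and small $\nu\ne0$, the solutions of $G^\Lambda=u$ are then given by finitely many holomorphic functions $z(w,\nu)$. They are algebraic in $(u,\Lambda)$, hence meromorphic along $\nu=0$.

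A meromorphic function of $(w,\nu)$ with no zero or pole outside $\nu=0$ is a power of $\nu$ times a nowhere vanishing holomorphic function. This applies to each $z_j$ and to $\det H^\Lambda$. Thus $S_L(w)$ is a finite sum of terms
$$\Big(\frac is\Big)^m\frac{F_L(t)}{\det H^\Lambda(z)},\qquad t=aL+\tau(w,\nu),\tag{7}$$
where $a\in\mathbb Q^m$, the function $\tau$ is holomorphic at $\nu=0$, and $\nu=e^{-2\pi sL/d}$.

If $a=0$, then $z$ has a limit in $(\mathbb C^*)^m$. The equations force each $r_j(z_j)$ to have a finite non-zero limit, so the limit of $z$ solves $G=u$. By the implicit function theorem, each solution of $G=u$ is the limit of exactly one branch. Since $\varrho_L\to1$ and $H^\Lambda\to H$ along these branches, the sum of the terms with $a=0$ tends to $S(w)$.

By (4) and Proposition 3.5, for real $w\in U$ the sum of the terms with $a\ne0$ tends to $I(w)-S(w)$. We must show that this limit is zero.

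**The form of an escaping term.** We claim that each term (7) can be written
$$\exp\Big(2\pi i\big(\beta L^2+(w\cdot a+\gamma)L\big)\Big)\ E(w,\nu,L\nu).\tag{8}$$
Here $E$ is holomorphic near $U\times\{(0,0)\}$, and $\beta\in\mathbb R$ and $\gamma\in\mathbb C$ do not depend on $w$.

The function $F_L$ is an exponential times factors $\Phi(x)^e$. Each argument has the form $x=a'L\pm\tau_j+\text{const}$, with $a'\in\{a_j,\ a_j-1,\ -a_j-1\}$. There are three cases.

* If $a'<0$, then $\Phi(x)$ is a non-vanishing holomorphic function of $(w,\nu,L\nu)$, by Lemma 2.1 ii).
* If $a'>0$, then $\Phi(x)$ is $e^{\pi ix^2}$ times such a function, by (2).
* If $a'=0$, then $\Phi(x)$ is meromorphic in $(w,\nu)$, with no zero or pole for $\nu\ne0$. So it is a power of $\nu$ times a non-vanishing holomorphic function.

Powers of $\nu$ only change $\gamma$. Collecting the Gaussian factors, we obtain (8) with an extra term $L\sum_jp_j\tau_j(w,\nu)$ added to $\beta L^2+(w\cdot a+\gamma)L$, where
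$$p_j=(Aa)_j+\sum\pm e\,a'.$$
The last sum runs over the factors in the variable $t_j$ with $a'>0$, and the sign is that of $\tau_j$ in $x$.

Now consider the equation $G_j^\Lambda=u_j$. By Lemma 2.1 i), the monomial in (3) and the factors with $a'\ne0$ contribute together $-2\pi s\,p_jL+O(1)$ to $\log|G_j^\Lambda|$. Suppose that $p_j\neq0$. Then there must be a factor with $a'=0$ for which $1-(-1)^{M+N}e^{2\pi sx}$ vanishes at $\nu=0$, for every $w$. So $\tau_j(w,0)$ takes its values in a discrete set, and it is constant.

It follows that $\sum_jp_j\tau_j(w,0)$ can be absorbed in $\gamma$. The remainder $L\sum_jp_j\big(\tau_j(w,\nu)-\tau_j(w,0)\big)$ is holomorphic in $(w,\nu,L\nu)$ and can be absorbed in $E$. This proves (8).

**Conclusion.** Choose a real $w\in U$ such that $w\cdot a+\operatorname{Re}\gamma\ne0$ for all the terms with $a\neq0$. This excludes finitely many hyperplanes. Expand each $E$ in powers of $\nu$ and $L\nu$. Up to $o(1)$, the sum of these terms becomes a finite linear combination of functions
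$$L^l\,e^{\sigma L}\,e^{2\pi i(\beta L^2+\phi L)},\qquad l\ge0,\quad\sigma\ge0,\quad\beta\in\mathbb R,\quad\phi\in\mathbb R\setminus\{0\}.$$
Subtract the constant $I(w)-S(w)$. The result tends to zero.

For distinct pairs $(\beta,\phi)$, including $(0,0)$, the functions $e^{2\pi i(\beta L^2+\phi L)}$ are orthonormal for the mean value on $[0,\infty)$. Suppose that some coefficient is non-zero after like terms are collected. Dividing by the largest $L^le^{\sigma L}$ that occurs, we obtain a function which tends to zero and has positive mean square. This is impossible. So all the coefficients vanish, and in particular $I(w)-S(w)=0$. $\square$

**Corollary 3.6.** *The function $I$ continues analytically to the set of $w\in\mathbb C^m$ for which $u$ lies in a Zariski open set of regular values. At such a point, each term $\Sigma(z)/\det H(z)$ is a finite linear combination of the values $I(w-isa)$, $a\in\mathbb Z^m$.*

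*Proof.* The set in question is connected, and $S$ is the continuation. Replacing $w$ by $w-isa$ leaves $u$ unchanged and multiplies $\Sigma(z)$ by $z^a$. It remains to choose a Laurent polynomial equal to $1$ at one solution and to $0$ at the others. $\square$

## 4. State integrals and cyclic $6j$-symbols

### 4.1. The state integral of a branched triangulation

Let $X$ be an oriented ideal triangulation with $n$ tetrahedra, all of whose faces are glued in pairs. We assume that $X$ is *branched*: the vertices of each tetrahedron $T$ are numbered $0,1,2,3$, and the gluings respect the order. This order gives $T$ a sign $\epsilon=\epsilon_T$. The $i$-th face of $T$ is the one opposite to the vertex $i$. Each face of $X$ occurs twice as the $i$-th face of some $T$, with opposite values of $(-1)^i\epsilon_T$.

Give each $T$ positive angles with $\alpha+\beta+\gamma=\pi$. The angle $\alpha$ sits at the edges $01,23$, the angle $\beta$ at $02,13$, and the angle $\gamma$ at $03,12$. Let $\Theta(e)$ be the total angle around an edge $e$ of $X$. The angles are *balanced* if $\Theta(e)=2\pi$ for all $e$. Put
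$$f_T(x)=e^{Q\gamma x}\ \Phi\Big(x-\frac{i\epsilon Q(\pi-\alpha)}{2\pi}\Big)^{-\epsilon}.$$
By Lemma 2.1, $f_T$ decays like $e^{Q\gamma x}$ at $-\infty$ and like $e^{-Q\beta x}$ at $+\infty$. It still decays exponentially in a thin strip around $\mathbb R$. So it is a Schwartz function, and it depends continuously on the angles.

Take three variables $t_T,\lambda_T,\mu_T$ for each tetrahedron and one variable $\xi_f$ for each face. Write $\xi_i$ for the variable of the $i$-th face of $T$, and set
$$\mathsf q=\sum_T\epsilon_T\big(\xi_0t_T+\lambda_T(\xi_0-\xi_1+\xi_2)+\mu_T(\xi_2-\xi_3+t_T)\big),\qquad F=e^{2\pi i\mathsf q}\prod_Tf_T(t_T).$$
We call $\xi,\lambda,\mu$ the *Gaussian* variables. Let $R\subset\mathbb Z^{4n}$ be the lattice of translations of these variables that preserve $\mathsf q$, and let $r$ be its rank. Choose a complementary lattice $R'$, and let $A$ be the Hessian of $\mathsf q$ on $\mathbb Z^n\oplus R'$. Then Definition 3.1 is satisfied, with $m=5n-r$.

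**Definition 4.1.** We put $Z_b(X)=I(0)$. The angles are *regular* if $u=(1,\dots,1)$ is a regular value of $G$.

Integrating over $\lambda_T$ and $\mu_T$ produces the two delta functions of the tetrahedral kernel of [AK]. So when $r=0$, $Z_b(X)$ is the partition function of the Teichmüller TQFT, up to the usual phase, in the form given in [BGP]. When $r>0$ that integral diverges along $R$, and $Z_b(X)$ is obtained by removing these zero modes.

### 4.2. The gluing equations

Let $t\in\mathbb C^m$ lie over a solution of $G(z)=(1,\dots,1)$. For each $T$ put $p_T=\xi_0+\mu_T$, so that $\partial\mathsf q/\partial t_T=\epsilon p_T$. Define
$$x_T=e^{2\pi bt_T+i\epsilon bQ\alpha},\qquad y_T=e^{2\pi bp_T-i\epsilon bQ\gamma},\qquad\zeta_T=x_T^N.$$
Lemma 2.1 i) gives $r_T=e^{i(M+N)\gamma}(1-\zeta_T)^\epsilon$. So the equations $G=1$ read
$$x_T^N+y_T^N=1\ \text{ for all }T,\qquad \frac{\partial\mathsf q}{\partial g}\in\frac is\,\mathbb Z\ \text{ for every Gaussian variable }g.\tag{9}$$
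Attach the shape parameters $\zeta_T^{\epsilon}$, $(1-\zeta_T^{-1})^{\epsilon}$ and $(1-\zeta_T)^{-\epsilon}$ to the edges of $T$ with angles $\alpha$, $\beta$ and $\gamma$ respectively.

**Proposition 4.2.** *The product of the shape parameters around an edge $e$ is $e^{i(M+N)\Theta(e)}$. In particular, for balanced angles the $\zeta_T$ solve Thurston's gluing equations, and so define a flat $PSL(2,\mathbb C)$-connection.*

*Proof.* We compute in the group $\mathbb C/\frac is\mathbb Z$. In each tetrahedron put
$$\eta_0=t_T+\lambda_T,\qquad\eta_1=\lambda_T,\qquad\eta_2=\lambda_T+\mu_T,\qquad\eta_3=\mu_T.$$
Then $\partial\mathsf q/\partial\xi_f$ is the sum of $(-1)^i\epsilon\,\eta_i$ over the two occurrences of $f$. So the Gaussian equations in (9) say that
$$\xi_1=\xi_0+\xi_2,\qquad t_T=\xi_3-\xi_2,\qquad\eta_i\ \text{depends only on the face of }X.\tag{10}$$

On a face with vertices $v<v'<v''$, give the edges $vv'$, $v'v''$ and $vv''$ the weights $\xi$, $-\eta$ and $\eta-\xi$. For an edge of $T$, add its weights in the two faces that contain it, counting the $i$-th face with the sign $(-1)^{i+1}$. By (10) the results are:

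| edge | sum | edge | sum |
|---|---|---|---|
| $01$ | $\xi_3-\xi_2=t_T$ | $23$ | $\eta_0-\eta_1=t_T$ |
| $02$ | $\xi_1+\eta_3-\xi_3=p_T-t_T$ | $13$ | $\xi_0-\eta_0+\eta_2=p_T-t_T$ |
| $03$ | $\eta_1-\xi_1-\eta_2+\xi_2=-p_T$ | $12$ | $-\xi_0-\eta_3=-p_T$ |

Multiply these quantities by $\epsilon_T$ and add them around $e$. Each face weight occurs twice with opposite signs, so the total is zero.

Now apply $\exp(2\pi s\,\cdot)$ and use $y_T^N=1-\zeta_T$. The product of the shape parameters around $e$ comes out as $(-1)^{(M+N+1)n_e}e^{i(M+N)\Theta(e)}$, where $n_e$ counts the edges of type $02$ or $13$ around $e$.

The edges $02$ and $13$ are exactly those of type $vv''$ in one adjacent face and not in the other. In a full turn around $e$ the type changes an even number of times, so $n_e$ is even. $\square$

### 4.3. The cyclic state sums

Let $\omega=e^{-2\pi iM/N}$. For $l\in\mathbb Z$ define $\omega(x|l)$ by
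$$\omega(x|0)=1,\qquad \omega(x|l)=\frac{\omega(x|l-1)}{1-x\omega^l}.$$
If $x^N+y^N=1$, the function $\omega(x,y,1|l)=y^l\,\omega(x|l)$ has period $N$.

Let $N$ be odd, read $1/2$ modulo $N$, and let $\delta$ be the Kronecker symbol modulo $N$. Give the $i$-th face of a tetrahedron a state $k_i\in\mathbb Z/N$. By [B, §5.2], the cyclic $6j$-symbol and its inverse are, up to scalar factors,
$$R^{+}(x,y)=\omega^{k_0k_3+k_3^2/2}\ \omega(x,y,1|k_2-k_3)\ \delta(k_0-k_1+k_2),$$
$$R^{-}(x,y)=\frac{\omega^{-k_0k_3-k_3^2/2}}{\omega(x/\omega,y,1|k_2-k_3)}\ \delta(k_0-k_1+k_2).$$
Their total contraction on $X$ is
$$\mathcal H_\omega(t)=\sum_{k:\ \{\text{faces}\}\to\mathbb Z/N}\ \ \prod_TR^{\epsilon_T}(x_T,y_T).$$
The QHI are normalizations of sums of this kind [BB1, BB2]. Exchanging $M$ and $N$ defines $\mathcal H_{\tilde\omega}(t)$.

Let $\Delta\ge1$ be the greatest common divisor of the maximal minors of the last $m-n$ rows of $A$.

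**Proposition 4.3.** *Let $N$ be odd and prime to $\Delta$. After translating $t$ by a suitable element of $ib\,\mathbb Z^m$, we have $K_b(t)=N^{2n-r}\,\mathcal H_\omega(t)$.*

*Proof.* By (9), the number $e^{-2\pi b(At)_j}$ is an $N$-th root of unity for each $j>n$. Translating $t$ by $ibk$ multiplies it by $\omega^{(Ak)_j}$. Since $N$ is prime to $\Delta$, the last $m-n$ rows of $A$ define a surjection onto $(\mathbb Z/N)^{m-n}$. So we may assume that all these roots of unity equal $1$.

By (2), for $l\in\mathbb Z$,
$$\frac{f_T(t_T+ibl)}{f_T(t_T)}=e^{ibQ\gamma l}\cdot\begin{cases}\omega(x_T|-l)&\text{if }\epsilon_T=1,\\[2pt] \omega(x_T/\omega|-l)^{-1}&\text{if }\epsilon_T=-1.\end{cases}$$
We also have $e^{2\pi i\mathsf q(t+ibk)}=e^{2\pi i\mathsf q(t)}\,e^{-2\pi b\,k\cdot At}\,\omega^{\mathsf q(k)}$. Writing $k_T$ for the component of $k$ along $t_T$, we obtain
$$\frac{F(t+ibk)}{F(t)}=\omega^{\mathsf q(k)}\prod_{\epsilon_T=1}\omega(x_T,y_T,1|-k_T)\prod_{\epsilon_T=-1}\omega(x_T/\omega,y_T,1|-k_T)^{-1}.$$

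The right side is invariant under $R$, so its sum over $(\mathbb Z/N)^{5n}$ is $N^rK_b(t)$. Summing over the components along $\lambda_T$ and $\mu_T$ gives a factor $N^2$ and imposes $k_1=k_0+k_2$ and $k_T=k_3-k_2$. The remaining power of $\omega$ at $T$ is $\omega^{\epsilon k_0(k_3-k_2)}$.

Multiply this power by $\omega^{\epsilon(k_1^2+k_3^2-k_0^2-k_2^2)/2}$. It becomes $\omega^{\epsilon(k_0k_3+k_3^2/2)}$, as in $R^{\epsilon}$. The product of the inserted factors over all tetrahedra is $1$, because each face occurs twice with opposite signs. $\square$

### 4.4. The evaluation formula

**Theorem 4.4.** *Let $X$ be a branched ideal triangulation with positive angles, and let $b^2=M/N$ with $M,N$ coprime.*

*i) If the angles are regular, then*
$$Z_b(X)=\Big(\frac is\Big)^m\sum_{G(z)=1}\frac{F(t)}{\det H(z)}\,K_b(t)\,K_{1/b}(t),$$
*where $t$ is any point over $z$.*

*ii) If in addition $M$ and $N$ are odd and prime to $\Delta$, the points $t$ can be chosen so that formula (1) holds.*

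*iii) The regular angles contain an open set of full measure in the space of all positive angles. At arbitrary positive angles, $Z_b(X)$ is the limit of these finite sums along regular angles.*

*Proof.* Part i) is Theorem 3.3.

For ii), apply Proposition 4.3 to $b$ and then to $1/b$. The second translation changes neither $K_b$ nor the numbers $x_T,y_T$. The constant in front is $(i/s)^{5n-r}(MN)^{2n-r}$, which is the one in (1).

For iii), put $\sigma_T=e^{i\epsilon(M+N)\alpha}$ and $\tau_T=e^{i(M+N)\gamma}$. For $j>n$ put $\tau_j=1$ and $\epsilon_j=0$, and choose $\sigma_j\in\mathbb C^*$ arbitrarily. In the coordinates $z'_j=\sigma_jz_j$, the equations $G=1$ become
$$(1-z_j')^{\epsilon_j}\prod_k(z_k')^{-A_{jk}}=\tau_j^{-1}\prod_k\sigma_k^{-A_{jk}}.$$
The left sides do not depend on the angles. By condition (b), the right sides define a surjective homomorphism from the torus with coordinates $(\sigma_j,\tau_T)$ onto $(\mathbb C^*)^m$.

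So regularity holds on a non-empty Zariski open subset of this torus. It does not depend on the $\sigma_j$ with $j>n$, since these only rescale coordinates. Therefore the non-regular angles lie in the zero set of a non-zero polynomial in the $\sigma_T$ and $\tau_T$. The last assertion follows from the continuity in Lemma 3.2. $\square$

**Remarks 4.5.**

1) The weight $F(t)$ has a closed form. Put $g_N(x)=\prod_{j=1}^{N-1}(1-xe^{2\pi ijM/N})^{j/N}$, and define $g_M$ symmetrically. By [GK], for $\operatorname{Re}x<0$ and then by continuation,
$$\Phi\Big(\frac x{2\pi s}-\frac{iQ}2\Big)=\frac{1-e^x}{g_N(e^{x/N})\,g_M(e^{x/M})}\ \exp\Big(\frac{i\,\big(\operatorname{Li}_2(e^x)+x\log(1-e^x)\big)}{2\pi MN}\Big).$$
The scalar factors that we omitted from $R^\pm$ are built in [B] from the function $g_N$. The exponential carries the dilogarithmic part of the classical Chern–Simons action, divided by $MN$.

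2) Take the triangulation of the figure-eight knot complement with two tetrahedra, in which the $i$-th face of one is glued to the $(i\pm2)$-th face of the other. Equations (10) determine all the Gaussian variables and give $p_T=2t_T$. So (9) reduces to two equations $1-\zeta_T=c_T\zeta_T^2$ with $|c_T|=1$. Here all positive angles are regular, and the sum has four terms.

## 5. The hyperbolic volume

Let $W$ be a cusped hyperbolic $3$-manifold of finite volume. Let $X$ be a branched *geometric* triangulation of $W$, that is, a decomposition into non-degenerate ideal tetrahedra. Every $W$ has a finite cover with such a triangulation, since the construction of [LST] proceeds by ordering the cusps of a cover. We give $X$ its dihedral angles.

The next proposition is known for twist knots [BGP], and under the combinatorial conditions called FAMED and generalized FAMED [BW, Wo]. We use the concavity argument of these papers. Horoball lengths give the critical point directly, so no further combinatorial condition is needed.

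**Proposition 5.1.** *As $b\to0$, the quantity $e^{\operatorname{Vol}(W)/2\pi b^2}\,|Z_b(X)|$ has a finite non-zero limit.*

*Proof.* **Reduction to a convergent integral.** Let $E\subset\mathbb R^n$ be the subspace of those $(t_T)$ for which $\mathsf q$ has a real critical point in the Gaussian variables. Let $\mathsf q'$ be the critical value, a quadratic form on $E$. Its differential is $\sum_T\epsilon p_T\,dt_T$.

Integrate over the Gaussian variables. The kernel of their Hessian gives delta functions which cut out $E$, and these are independent by (b). The other directions give a Fresnel integral. Thus
$$Z_b(X)=c\int_Ee^{2\pi i\mathsf q'(t)}\prod_Tf_T(t_T)\,dt,$$
with $c\ne0$ independent of $b$.

Replace $\sinh(bv)$ by $bv$ in the definition of $\Phi$. The inequality $|1/\sinh\sigma-1/\sigma|\le|\sigma|$ gives the standard estimate
$$\log\Phi\Big(\frac x{2\pi b}\Big)=\frac{\operatorname{Li}_2(-e^x)}{2\pi ib^2}+O\big(b^2(1+|x|)\big),$$
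uniformly on closed substrips of $|\operatorname{Im}x|<\pi$. Hence, for real $x$,
$$\log f_T\Big(\frac x{2\pi b}\Big)=\frac{\psi_T(x)}{2\pi b^2}+\chi_T(x)+O\big(b^2(1+|x|)\big).$$
Here $\chi_T$ is continuous and $O(1+|x|)$. For $\epsilon=1$ we have $\psi_T(x)=\gamma x+i\operatorname{Li}_2(e^{x+i\alpha})$, and for $\epsilon=-1$ we have the complex conjugate function. In both cases
$$\psi_T'(x)=\gamma+\arg(1-e^{x+i\alpha})-i\epsilon\log|1-e^{x+i\alpha}|.$$

The real part of $\psi'_T$ has negative derivative and decreases from $\gamma$ to $-\beta$. It vanishes at $x_T^0=\log(\sin\gamma/\sin\beta)$, where $0,1,e^{x+i\alpha}$ span a triangle with angles $\alpha,\gamma,\beta$. At this point, by the Bloch–Wigner formula for the volume,
$$\operatorname{Re}\psi_T=-\operatorname{Vol}(T),\qquad\psi_T'=-i\epsilon\log\frac{\sin\alpha}{\sin\beta}.\tag{11}$$

**The critical point.** Choose a horoball neighbourhood of each cusp. For an edge $e$, let $l_e$ be half the signed distance between the horoballs at its ends. In an ideal tetrahedron,
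$$\sin\alpha:\sin\beta:\sin\gamma=e^{l_{01}+l_{23}}:e^{l_{02}+l_{13}}:e^{l_{03}+l_{12}}.$$
On a face with vertices $v<v'<v''$ put
$$\xi=l_{v'v''}-l_{vv''},\qquad\eta=l_{vv'}-l_{vv''}.$$
In each tetrahedron we then have
$$\xi_1=\xi_0+\xi_2,\qquad\eta_2=\eta_1+\eta_3,\qquad\xi_3-\xi_2=\eta_0-\eta_1=l_{03}+l_{12}-l_{02}-l_{13}=x_T^0.$$
So $t_T=x^0_T$, $\lambda_T=\eta_1$ and $\mu_T=\eta_3$ solve (10) over $\mathbb R$. This shows that $x^0\in E$. At this solution
$$p_T=\xi_0+\eta_3=l_{01}+l_{23}-l_{02}-l_{13}=\log\frac{\sin\alpha}{\sin\beta}.$$
By (11), $x^0$ is therefore a critical point of $\Psi=i\mathsf q'+\sum_T\psi_T$ on $E$.

**Laplace's method.** By concavity, there is $c'>0$ with
$$\operatorname{Re}\Psi(x)\le-\operatorname{Vol}(W)-c'\min\big(|x-x^0|,\,|x-x^0|^2\big).$$
Substitute $t=x^0/2\pi b+v$ with $v\in E$. Dominated convergence gives
$$e^{-\Psi(x^0)/2\pi b^2}\,Z_b(X)\ \longrightarrow\ c\,e^{\sum_T\chi_T(x_T^0)}\int_Ee^{\pi\Psi''(x^0)(v,v)}\,dv.$$
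The real part of $\Psi''(x^0)$ is negative definite, so the last integral converges and is non-zero. $\square$

Now take $M=1$, so that $\mathcal H_{\tilde\omega}=1$. Theorem 4.4 and Proposition 5.1 give:

**Corollary 5.2.** *Let $X$ be a branched geometric triangulation of $W$. For $N$ odd and prime to $\Delta$, put $\omega=e^{-2\pi i/N}$. Then the sum*
$$\sum_{G(z)=1}\frac{F(t)}{\det H(z)}\ \mathcal H_\omega(t)$$
*has a limit $\mathcal S_N$ as the angles tend, through regular angles, to the dihedral angles of $X$. Moreover, there is a constant $C>0$ such that, as $N\to\infty$,*
$$|\mathcal S_N|\ \sim\ C\,N^{(n+r)/2}\,e^{-N\operatorname{Vol}(W)/2\pi}.$$
$\square$
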